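\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Response for random intermittent maps]{Sharp linear and higher order response for random intermittent maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider iid compositions of interval maps with a common, possibly neutral, fixed point, and an arbitrary weakly differentiable perturbation $\PP_\eps$ of their law. We show that response is governed by two numbers: the smallest intermittency exponent $\beta$ in the support of $\PP_0$, and an exponent $\kappa\in[0,\beta]$ measuring the mass that $\PP_\eps$ gives to less intermittent maps. The stationary density has an expansion of order $r$ in the supremum norm with weight $x^\gamma$ if $\gamma>\beta+r\kappa$, and has none if $\gamma<\beta+r\kappa$. In $L^1$ the threshold is $\beta+r\kappa=1$. For Pomeau--Manneville maps with parameters in any compact subset of $[0,\infty)$ we obtain a \emph{necessary and sufficient condition}: linear response holds in $L^1$ exactly when the reciprocal of $\int(2x)^\omega\,d\PP_\eps(\omega)$ is differentiable in $L^1$. In particular it can fail, and for mixtures of two maps we compute the fractional response that replaces it.
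\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The long term statistics of a chaotic system driven by independent noise are described by a stationary density. One would like to know whether this density reacts to a small change in the law of the noise in proportion to the size of the change; that is, whether the system has \emph{linear response}. For intermittent maps the question is delicate. Orbits spend long periods near a neutral fixed point, and a rarely applied map can shorten these periods drastically.

\bigskip

The rigorous theory of linear response goes back to Ruelle \cite{R}; see \cite{Ba} for a survey. For the Pomeau--Manneville maps of \cite{LSV}, first order response to a change of the parameter was proved in \cite{BS,BT,K}. Other intermittent families are treated in \cite{E,L}, and the transition to an infinite invariant measure in \cite{Ar}. Response of higher order is known for various deterministic and random systems that mix exponentially fast \cite{CN,GS,GL,OV,TC}.

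\bigskip

The work closest to ours is that of Bahsoun, Ruziboev and Saussol \cite{BRS}, who introduced the problem of response to a change $\PP_\eps$ of the law of iid maps (see \cite{ORR} for a recent extension to maps with a cusp). Their theorem on non-uniformly expanding systems \cite[Theorem 3.4]{BRS} gives differentiability of the stationary density in the norm $\sup|x^\gamma f(x)|$. It assumes that an induced system has a uniform spectral gap and that several series over its branches converge. They apply it to two families of laws of Pomeau--Manneville maps. For their family of smooth laws on $[\alpha_0,\alpha_1]\subset(0,1)$ they require $\alpha_1<2\alpha_0<\gamma$, so that response in $L^1$ is obtained only for $\alpha_0<\frac12$. Dragi\v cevi\'c, Gonz\'alez-Tokman and Sedro \cite{DGS} later proved first order quenched response for Pomeau--Manneville maps with ergodic driving, when parameters in a compact subset of $(0,1)$ are moved by a uniformly small amount. These results give sufficient conditions, at first order.

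\bigskip

In this paper we determine when response holds, and to which order. We consider full branch maps that behave like $x+x^{1+\alpha(\omega)+o(1)}$ near $0$. The exponents $\alpha(\omega)\ge0$ may vanish or exceed $1$. The only assumption on $\PP_\eps$ is that integrals of smooth functions of $\omega$ have an expansion of order $r$ in $\eps$. Let $\beta$ be the minimum of $\alpha$ on the support of $\PP_0$, and let $\kappa$ be the infimum of those $p>0$ for which
\[
\PP_\eps(\alpha\le\beta-u)=O(|\eps|^{u/p})\quad\text{for every }u>0 .
\]
We prove that the critical weight for response of order $r$ is $\gamma=\beta+r\kappa$. Response of order $r$ in $L^1$ holds if $\beta+r\kappa<1$ and fails if $\beta+r\kappa>1$. We also give a criterion, in terms of the mean drift away from $0$, that covers the case of equality.

\bigskip

For both Pomeau--Manneville examples of \cite{BRS}, and for deterministic perturbations, $\kappa=0$. We therefore obtain response of \emph{every order}, for \emph{every} $\gamma>\alpha_0$, in $L^1$ for every $\alpha_0<1$, and with no condition on $\alpha_1$. For general perturbations, on the other hand, the value $\frac12$ is a real obstruction: a random Pomeau--Manneville system with positive parameters has linear response in $L^1$ under all perturbations if and only if $\beta\le\frac12$. At order $r$ the threshold is $\frac1{r+1}$ (Corollary \ref{cor:threshold}). Beyond the threshold, averages of smooth observables can vary like any power $\eps^\nu$, $0<\nu<1$ (Corollary \ref{cor:fractional}).

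\bigskip

We use no inducing scheme. Instead we write stationarity as a balance of the mass crossing each point, and prove an a priori estimate for this equation. When $\beta>0$ the estimate holds for functions with an arbitrarily strong power singularity at $0$. This is needed because the derivatives of the density with respect to $\eps$ are in general not integrable. Three ingredients are adapted from earlier work. Our cone is a version, with derivatives of all orders, of the cones in \cite{BT,L,DGS}. The comparison of the density with the reciprocal of the drift is due to Thaler \cite{Th} for a single map. Expanding a fixed point with a loss of regularity at each order follows the pattern of \cite{GL}.

\bigskip

Section \ref{sec:setting} describes the maps and states our main result, Theorem \ref{thm:main}; its scope is discussed in Remark \ref{rem:scope}. Section \ref{sec:flux} contains the lemmas that prove it. Response formulae are derived in Section \ref{sec:formula}, and Section \ref{sec:app} is devoted to Pomeau--Manneville maps. Section \ref{sec:appendix} is an appendix with the construction of the stationary density and the proof of the a priori estimate.

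\section{Random dynamical systems with a common fixed point}\label{sec:setting}

Throughout, $D=x\frac{d}{dx}$, and $c,C$ are positive constants that may change from line to line. We write $F\asymp G$ if $cG\le F\le CG$. For quantities depending on $x\in(0,1]$, and possibly on $\omega$ and $\eps$, we write
\[
F\prec G
\]
if for every $\delta>0$ there are $C,\eps_0>0$ such that $|F|\le Cx^{-\delta}G$ for all $0<|\eps|\le\eps_0$ and all $x,\omega$ under consideration. The space $C^\infty((0,1])$ carries the topology of locally uniform convergence of all derivatives.

\subsection{A class of intermittent maps}\label{ss:class}
Let $X=[0,1]$ and let $\Omega$ be a finite disjoint union of compact boxes in Euclidean spaces (points are allowed). For $\omega\in\Omega$ let $T_\omega\colon X\to X$ be a map with finitely or countably many monotone full branches, whose domains partition $X$ (mod $0$). We denote the continuous inverse branches by $g_{z,\omega}\colon X\to X$, $z\in Z$. The set $Z$ may depend on the component of $\Omega$. It contains an index $0$ for which $g_\omega:=g_{0,\omega}$ fixes the origin, and we write
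\[
g_\omega(x)=x\,(1-b_\omega(x)).
\]
We assume the following, with constants independent of $\omega$, $x$ and $z$.
\begin{itemize}
\item[(A1)] The map $(\omega,x)\mapsto g_\omega(x)$ is $C^\infty$ on $\Omega\times(0,1]$, and $\tau\le g_\omega'<1$ there, for some $\tau>0$.
\item[(A2)] As $x\to0$, $Db_\omega/b_\omega$ converges uniformly to a limit $\alpha(\omega)$. Moreover
\[
Db_\omega\ge-Cxb_\omega,\qquad |D^jb_\omega|\le C_j(|Db_\omega|+xb_\omega)\quad(j\ge2),
\]
and $\partial_\omega^iD^jb_\omega\prec x^{\alpha(\omega)}$ for all multi-indices $i$ and all $j\ge0$.
\item[(A3)] For $z\ne0$ the map $g_z\colon(\omega,x)\mapsto g_{z,\omega}(x)$ is $C^\infty$ on $\Omega\times X$ and $0<|g_z'|\le\Lambda<1$. For each $k\ge1$,
\[
|g_z^{(k)}|\le C_k|g_z'|,\qquad \sup_{z\neq0}\|g_z\|_{C^k(\Omega\times X)}+\sum_{z\ne0}\|g_z'\|_{C^k(\Omega\times X)}<\infty .
\]
\end{itemize}
The Pomeau--Manneville maps belong to this class (Lemma \ref{lem:PM}). So do smooth uniformly expanding maps with finitely many full branches that fix $0$, for which $\alpha=0$. Different families can be mixed by using several components of $\Omega$.

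The assumptions imply that $\alpha$ is continuous and non-negative, that $g_{z,\omega}(X)\subset[\tau,1]$ for $z\ne0$, and that
\begin{equation}\label{eq:b}
\begin{gathered}
0<b_\omega\le1-\tau,\qquad |D^jb_\omega|\le C_jb_\omega,\qquad 1/b_\omega\prec x^{-\alpha(\omega)},\\
1-g_\omega'=b_\omega+Db_\omega\asymp b_\omega .
\end{gathered}
\end{equation}

In examples $b_\omega$ is only known implicitly, so we allow it to be replaced by its leading term. We fix a function $v_\omega(x)$, smooth on $\Omega\times(0,1]$, such that
\begin{equation}\label{eq:v}
v_\omega\asymp b_\omega,\qquad \partial_\omega^iD^j(v_\omega-b_\omega)\prec x^{2\alpha(\omega)}\quad\text{for all }i,j .
\end{equation}
The choice $v_\omega=b_\omega$ is always possible.

\subsection{The stationary density and the mean drift}
Let $\PP$ be a Borel probability on $\Omega$. The transfer operator of the iid system with law $\PP$ is
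\[
L_\PP f=\int_\Omega L_\omega f\,d\PP(\omega),\qquad L_\omega f=\sum_{z\in Z}f\circ g_{z,\omega}\,|g_{z,\omega}'| .
\]
Its non-negative fixed points are the densities of stationary measures. We define the \emph{mean drift} and a normalizing functional by
\[
v_\PP(x)=\int_\Omega v_\omega(x)\,d\PP(\omega),\qquad \ell(f)=\int_{1/2}^1f\,dx .
\]

\begin{proposition}\label{pro:density}
Assume (A1)--(A3).
\begin{enumerate}
\item For each $\PP$ there is exactly one continuous $h_\PP\ge0$ on $(0,1]$ with $L_\PP h_\PP=h_\PP$ and $\ell(h_\PP)=1$. It is smooth and, with constants independent of $\PP$,
\[
h_\PP\asymp1/v_\PP,\qquad |D^jh_\PP|\le C_jh_\PP .
\]
\item An absolutely continuous stationary probability exists if and only if $1/v_\PP\in L^1$. In that case its density is $\rho_\PP=h_\PP/\int h_\PP$, and $L_\PP^nf\to\rho_\PP\int f$ in $L^1$ for every $f\in L^1$.
\end{enumerate}
\end{proposition}

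For Pomeau--Manneville and piecewise convex maps, existence and size of stationary measures are studied in \cite{BBD,BQT,IT,W}. We need bounds that are uniform in $\PP$ and include all derivatives, so we give a proof in the appendix.

\subsection{Perturbations of the law}
Let $V\subset[-1,1]$ be a non-degenerate interval containing $0$, possibly as an endpoint. A family $F_\eps$, $\eps\in V$, has an \emph{expansion of order $r$} in a given space if it belongs to that space for small $\eps$ and
\[
F_\eps=F^{[0]}+\eps F^{[1]}+\dots+\eps^rF^{[r]}+o(|\eps|^r),\qquad F^{[0]}=F_0 .
\]
For $r=1$ this is differentiability at $\eps=0$. We denote the successive difference quotients by
\[
F^{[0]}_\eps=F_\eps,\qquad F^{[n]}_\eps=\frac{F_\eps^{[n-1]}-F^{[n-1]}}{\eps},
\]
so that the expansion means $F_\eps^{[n]}\to F^{[n]}$ for $n\le r$.

Let $\PP_\eps$, $\eps\in V$, be probabilities on $\Omega$. We abbreviate $L_{\PP_\eps},h_{\PP_\eps},\rho_{\PP_\eps},v_{\PP_\eps}$ to $L_\eps,h_\eps,\rho_\eps,v_\eps$, and we write $\PP_\eps(\varphi)=\int\varphi\,d\PP_\eps$. Fix an integer $r\ge1$.

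\medskip
\noindent{\bf Assumption (B$_r$).} For every $\varphi\in C^\infty(\Omega)$ the function $\eps\mapsto\PP_\eps(\varphi)$ has an expansion of order $r$.
\medskip

Differentiability as a distribution of order one, which is used in \cite[Section 4]{BRS}, implies (B$_1$). Set
\begin{equation}\label{eq:kappa}
\begin{aligned}
\beta&=\min\{\alpha(\omega):\omega\in\supp\PP_0\},\\
\kappa&=\inf\big\{p>0:\ \PP_\eps(\alpha\le\beta-u)=O(|\eps|^{u/p})\text{ for every }u>0\big\}.
\end{aligned}
\end{equation}
The set $\{\alpha\le\beta-u\}$ is compact and disjoint from $\supp\PP_0$. Applying (B$_1$) to a cut-off function shows that its mass is $O(|\eps|)$. Since it is empty for $u>\beta$, we always have $0\le\kappa\le\beta$.

Let $\cH_\gamma$ be the Banach space of continuous functions on $(0,1]$ with finite norm $\sup|x^\gamma f(x)|$.

\begin{theorem}\label{thm:main}
Assume (A1)--(A3) and (B$_r$).
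\begin{enumerate}
\item If $\gamma>\beta+r\kappa$, then $h_\eps$, and each $D^jh_\eps$, has an expansion of order $r$ in $\cH_\gamma$. If $\gamma<\beta+r\kappa$, then $h_\eps$ has no such expansion.
\item The stationary probability density $\rho_\eps$ has an expansion of order $r$ in $L^1$ if $\beta+r\kappa<1$, and has none if $\beta+r\kappa>1$.
\item Suppose that $\min_\Omega\alpha>0$, or that $r=1$ and $\beta<1$. Then $\rho_\eps$ has an expansion of order $r$ in $L^1$ if and only if $1/v_\eps$ has one.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the lemmas of Section \ref{sec:flux}. Part (1) follows from Lemmas \ref{lem:expansion} and \ref{lem:optimal}. Since $\rho_\eps=h_\eps/\int h_\eps$ and $h_\eps=\rho_\eps/\ell(\rho_\eps)$, one of these families has an expansion of order $r$ in $L^1$ exactly when the other does. Thus (2) follows from (1), the embedding $\cH_\gamma\subset L^1$ for $\gamma<1$, and Lemma \ref{lem:optimal}.

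For (3), if $\beta+r\kappa>1$ then by Lemma \ref{lem:optimal} neither $h_\eps$ nor $1/v_\eps$ has an expansion. Let $\beta+r\kappa\le1$. If $\min\alpha>0$, Lemma \ref{lem:leading} gives $h_\eps=c_\eps/v_\eps+e_\eps$. Here $c_\eps$ is a scalar with an expansion of order $r$ and $c_0>0$, while $e_\eps$ has an expansion of order $r$ in $L^1$ by dominated convergence. This proves the equivalence. The remaining case is Lemma \ref{lem:first}.
\end{proof}

\begin{remark}\label{rem:scope}
No spectral gap or summability condition on an induced system is assumed, and (1) includes systems whose stationary measure is infinite. In exchange, we ask for $C^\infty$ branches and a single common point of intermittency, whereas the conditional theorem of \cite{BRS} is stated for abstract $C^3$ inducing schemes. As in \cite{BRS}, the parameter space is compact and the expansions are taken at $\eps=0$. We make no claim about the weight $\gamma=\beta+r\kappa$ itself, or about the case $\beta+r\kappa=1$ outside the hypotheses of (3).
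\end{remark}

\section{The flux equation}\label{sec:flux}
In this section (A1)--(A3) and (B$_r$) are in force.

\subsection{The flux operator}\label{ss:flux}
For $f$ continuous on $(0,1]$ let $R_\omega f=\sum_{z\ne0}f\circ g_{z,\omega}|g'_{z,\omega}|$ and
\[
A_\omega f(x)=\frac1x\int_{g_\omega(x)}^xf,\qquad B_\omega f(x)=\int_0^1R_\omega f(xy)\,dy,
\]
\[
E_\omega=A_\omega-B_\omega,\qquad K_\omega f=A_\omega f-v_\omega f .
\]
For small $x$, $xA_\omega f(x)$ is the mass that leaves $[0,x]$ in one step and $xB_\omega f(x)$ is the mass that enters. A subscript $\PP$ or $\eps$ in place of $\omega$ denotes the average over $\PP$ or $\PP_\eps$. We have
\begin{equation}\label{eq:flux}
(xE_\PP f)'=f-L_\PP f,\qquad E_\PP f(1)=0,
\end{equation}
the second identity because the branches $z\ne0$ partition $[g_\omega(1),1]$. Hence $L_\PP f=f$ is equivalent to the \emph{flux equation} $E_\PP f=0$, that is, to
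\begin{equation}\label{eq:flux2}
v_\PP f=B_\PP f-K_\PP f .
\end{equation}
We use the notation
\[
[f]_k(x)=\max_{j\le k}\sup_{[\tau x,x]}|D^jf|,\qquad \|f\|_{k,s}=\max_{j\le k}\sup_{(0,1]}|x^sD^jf| .
\]

\begin{lemma}\label{lem:ops}
For all $i,j,k$, with constants independent of $f$,
\[
\partial_\omega^iD^jA_\omega f\prec x^{\alpha(\omega)}[f]_{|i|+j},\qquad
\partial_\omega^iD^jK_\omega f\prec x^{2\alpha(\omega)}[f]_{|i|+j+1},
\]
\[
\|Bf\|_{C^k(\Omega\times X)}+\|DBf\|_{C^k(\Omega\times X)}\le C\|f\|_{C^k[\tau,1]} .
\]
\end{lemma}

\begin{proof}
With $b=b_\omega(x)$ we have $A_\omega f(x)=b\int_0^1f(x(1-yb))\,dy$. By Taylor's formula,
\[
K_\omega f(x)=(b-v_\omega(x))f(x)-b^2\int_0^1\frac{1-y}{1-yb}\,(Df)(x(1-yb))\,dy .
\]
Applying $D$ or $\partial_\omega$ to $f(x(1-yb))$ gives $(Df)(x(1-yb))$ multiplied by $1-\frac{yDb}{1-yb}$ or by $-\frac{y\partial_\omega b}{1-yb}$. Since $1-yb\ge\tau$, these factors and all their derivatives are $\prec1$. The first two bounds now follow from (A2) and \eqref{eq:v}. The last one follows from (A3) and the identity $DB_\omega f=R_\omega f-B_\omega f$.
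\end{proof}

By (B$_r$), $\PP_\eps\to\PP_0$ weakly, so $\liminf_{\eps\to0}\PP_\eps(\alpha<\beta+\delta)>0$ for each $\delta>0$. Together with (A2), \eqref{eq:b} and \eqref{eq:v} this gives, for all $j\ge0$,
\begin{equation}\label{eq:vsize}
1/v_\eps\prec x^{-\beta},\qquad D^jv_0\prec x^\beta,\qquad D^j(1/v_0)\prec x^{-\beta}.
\end{equation}

The next estimate takes the place of a spectral gap. It involves only the unperturbed law, and is proved in the appendix.

\begin{proposition}\label{pro:apriori}
Let $0<t<s-\beta$. If $\beta=0$ suppose also that $s<1$. For every sufficiently large $k$ there is $C$ such that
\[
\|f\|_{k,s}\le C\big(\|E_0f\|_{k+1,t}+|\ell(f)|\big)
\]
for all $f\in C^\infty((0,1])$ such that $\|f\|_{k,s'}<\infty$ for some $s'<s$.
\end{proposition}

\subsection{Expansion of the law}
Each $\PP_\eps^{[n]}$ and $\PP^{[n]}$, $n\le r$, is a linear functional on the Fr\'echet space $C^\infty(\Omega)$. For fixed $\varphi$ the numbers $\PP_\eps^{[n]}(\varphi)$ are bounded on $V\setminus\{0\}$. The Banach--Steinhaus theorem, applied successively for $n=0,\dots,r$, gives $C$ and $M$ such that
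\begin{equation}\label{eq:BS}
|\PP^{[n]}_\eps(\varphi)|+|\PP^{[n]}(\varphi)|\le C\|\varphi\|_{C^M(\Omega)},\qquad n\le r .
\end{equation}
We write $E^{[n]}f(x)$ and $E^{[n]}_\eps f(x)$ for the values of these functionals on $\omega\mapsto E_\omega f(x)$, and likewise for the other operators. By \eqref{eq:BS}, the functionals commute with differentiation in $x$.

\begin{lemma}\label{lem:law}
Let $p>\kappa$, $0\le n\le r$ and $q\in\RR$. Let $\varphi=\varphi_{\eps,x}\in C^\infty(\Omega)$ satisfy $\partial_\omega^i\varphi\prec x^{\alpha(\omega)+q}$ for every $i$. Then, in the region $x\ge|\eps|^{1/p}$,
\[
|\PP^{[n]}(\varphi)|+|\PP_\eps^{[n]}(\varphi)|\prec x^{\beta-np+q}.
\]
\end{lemma}

\begin{proof}
We may take $q=0$. Fix $\delta>0$ and a smooth $\chi\colon\Omega\to[0,1]$ that equals $1$ on $\{\alpha\ge\beta-np-\delta/2\}$ and is supported in $\{\alpha>\beta-np-\delta\}$. By \eqref{eq:BS}, the values of both functionals on $\chi\varphi$ are $\prec x^{\beta-np-\delta}$.

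By \eqref{eq:kappa}, $\PP_\eps(\chi\ne1)=o(|\eps|^n)$. Hence $\PP^{[0]},\dots,\PP^{[n]}$ vanish on all smooth multiples of $1-\chi$, and
\[
\PP_\eps^{[n]}((1-\chi)\varphi)=\eps^{-n}\,\PP_\eps((1-\chi)\varphi).
\]
Cover $\{\chi\neq1\}$ by finitely many sets $\{\beta-u-\delta<\alpha\le\beta-u\}$ with $u>np$. Since $|\eps|\le x^p$, the contribution of each of them is
\[
\prec|\eps|^{u/p-n}x^{\beta-u-\delta}\le x^{\beta-np-\delta}.
\]
As $\delta$ is arbitrary, the lemma follows.
\end{proof}

We shall use the following product rule. If $F_\eps$ and $G_\eps$ have expansions of order $n-1$, then so does their product, and
\begin{equation}\label{eq:product}
(FG)_\eps^{[n]}=\sum_{i=0}^{n-1}F^{[i]}G_\eps^{[n-i]}+F_\eps^{[n]}G_\eps .
\end{equation}
To see this, write $F_\eps=\sum_{i<n}\eps^iF^{[i]}+\eps^nF_\eps^{[n]}$, and in the $i$th term write $G_\eps=\sum_{j<n-i}\eps^jG^{[j]}+\eps^{n-i}G_\eps^{[n-i]}$. By \eqref{eq:BS}, the rule also applies to the pairing of $F_\eps=\PP_\eps$ with a family $G_\eps$ in $C^\infty(\Omega)$.

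\subsection{Expansion of the stationary density}

\begin{lemma}\label{lem:expansion}
For $0\le n\le r$, $h_\eps^{[n]}$ converges in $C^\infty((0,1])$ to a function $h^{[n]}$, and
\begin{equation}\label{eq:hn}
D^jh_\eps^{[n]}\prec x^{-\beta-n\kappa}\quad\text{for every }j\ge0.
\end{equation}
Consequently $\|h_\eps^{[n]}-h^{[n]}\|_{k,\gamma}\to0$ for all $k$ and all $\gamma>\beta+n\kappa$.
\end{lemma}

\begin{proof}
The last statement follows from the first two, since \eqref{eq:hn} makes the contribution of a neighbourhood of $x=0$ uniformly small.

For $n=0$, \eqref{eq:hn} follows from Proposition \ref{pro:density} and \eqref{eq:vsize}. Any limit point of $h_\eps$ in $C^\infty((0,1])$ is a non-negative fixed point of $L_0$ with $\ell=1$. Hence $h_\eps\to h_0$.

Let $n\ge1$ and assume the lemma for smaller indices. Then $h_\eps^{[n]}$ is defined and $\ell(h_\eps^{[n]})=0$. Applying \eqref{eq:product} to $E_\eps h_\eps=0$ gives
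\begin{equation}\label{eq:rec}
E_0h_\eps^{[n]}=-\sum_{i=1}^{n-1}E^{[i]}h_\eps^{[n-i]}-E_\eps^{[n]}h_\eps .
\end{equation}
Fix $s>\beta+n\kappa$, with $s<1$ if $\beta=0$ (in which case $\kappa=0$). Choose $p>\kappa$ and $t$ with $np<t<s-\beta$. Let $k$ be large and put $x_\eps=|\eps|^{1/p}$. We estimate $D^jE_0h_\eps^{[n]}$, $j\le k+1$, in two regions.

For $x\ge x_\eps$ we use \eqref{eq:rec}. The terms coming from $B$ are bounded, by Lemma \ref{lem:ops} and \eqref{eq:BS}. By Lemmas \ref{lem:ops} and \ref{lem:law} and the induction hypothesis, the term coming from $A$ with index $i\in\{1,\dots,n\}$ is
\[
\prec x^{\beta-ip}\,x^{-\beta-(n-i)\kappa}\le x^{-np}.
\]

For $x\le x_\eps$ we have $|\eps|^{-1}\le x^{-p}$. The definition of $h_\eps^{[n]}$ and the induction hypothesis then give $D^jh_\eps^{[n]}\prec x^{-\beta-np}$ in this region. Since $A_0f(x)$ only involves $f$ on $[\tau x,x]$, and $\alpha\ge\beta$ on $\supp\PP_0$, Lemma \ref{lem:ops} gives $D^jA_0h_\eps^{[n]}\prec x^{-np}$. The same lemma gives $|D^jB_0h_\eps^{[n]}|\le C\|h_\eps^{[n]}\|_{k,s}$ for $j\le k+1$.

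Altogether, for small $\eps\neq0$,
\[
\|E_0h_\eps^{[n]}\|_{k+1,t}\le C+Cx_\eps^{\,t}\,\|h_\eps^{[n]}\|_{k,s}.
\]
Fix $s'\in(\beta+n\kappa,s)$. By the induction hypothesis $\|h_\eps^{[n]}\|_{k,s'}<\infty$ for each small $\eps\ne0$, so Proposition \ref{pro:apriori} applies. Since $x_\eps\to0$, the last term can be absorbed, and $\|h_\eps^{[n]}\|_{k,s}\le C$ for small $\eps$. As $k$ is arbitrarily large and $s$ is arbitrarily close to $\beta+n\kappa$, this proves \eqref{eq:hn}.

By the Arzel\`a--Ascoli theorem, every sequence $\eps\to0$ has a subsequence along which $h_\eps^{[n]}$ converges in $C^\infty((0,1])$. By \eqref{eq:rec} and \eqref{eq:BS}, any limit $f$ satisfies
\begin{equation}\label{eq:limit}
E_0f=-\sum_{i=1}^nE^{[i]}h^{[n-i]},\quad\ell(f)=0,\quad D^jf\prec x^{-\beta-n\kappa}\ \ (j\ge0).
\end{equation}
Proposition \ref{pro:apriori}, applied to the difference of two solutions, shows that \eqref{eq:limit} determines $f$. Hence $h_\eps^{[n]}$ converges.
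\end{proof}

\subsection{Optimality of the exponent}

\begin{lemma}\label{lem:optimal}
Let $f_\eps=h_\eps$ or $f_\eps=1/v_\eps$. If $f_\eps$ has an expansion of order $r$ in $\cH_\gamma$, then $\beta+r\kappa\le\gamma$. If it has one in $L^1$, then $\beta+r\kappa\le1$.
\end{lemma}

\begin{proof}
In the $L^1$ case put $\gamma=1$. In both cases the functional $f\mapsto\frac2x\int_{x/2}^xf$ has norm at most $Cx^{-\gamma}$. Let $H_x(\eps)$ be its value on $f_\eps$. By \eqref{eq:b} and Proposition \ref{pro:density}, $H_x(\eps)\asymp1/v_\eps(x)$. In particular $1/v_0\le Cx^{-\gamma}$, so $\gamma\ge\beta$ by \eqref{eq:vsize}. The expansion gives polynomials $\Pi_x$ of degree less than $r$, with $\Pi_x(0)=H_x(0)$, such that
\[
|H_x(\eps)-\Pi_x(\eps)|\le C|\eps|^rx^{-\gamma}
\]
for all $x$ and all small $\eps$.

Let $p>q>(\gamma-\beta)/r$. Take $\delta>0$ with $2\delta\le rq-\gamma+\beta$ and $3\delta\le p-q$, and let $x$ be small. For $\eps\in V$ with $|\eps|\le x^q$, the error above is at most $Cx^{-\beta+2\delta}$. Hence $|\Pi_x(\eps)|\le Cx^{-\beta-\delta}$ for these $\eps$, by \eqref{eq:vsize}. By equivalence of norms on polynomials of degree less than $r$, the coefficient of $\eps^j$ in $\Pi_x$ is $O(x^{-\beta-\delta-jq})$. Therefore, for $\eps\in V$ with $|\eps|=x^p$,
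\[
|H_x(\eps)-H_x(0)|\le Cx^{p-q-\beta-\delta}+Cx^{-\beta+2\delta}\le Cx^{-\beta+2\delta}.
\]
Since $H_x(0)\ge cx^{-\beta+\delta}$, it follows that $v_\eps(x)\le Cx^{\beta-\delta}$. On the other hand, $v_\eps(x)\ge cx^{\beta-u+\delta}\,\PP_\eps(\alpha\le\beta-u)$ by \eqref{eq:b}. Thus
\[
\PP_\eps(\alpha\le\beta-u)=O(|\eps|^{(u-2\delta)/p}).
\]
For each $u$ we may take $\delta$ arbitrarily small, so $\kappa\le p$. Now let $p$ decrease to $(\gamma-\beta)/r$.
\end{proof}

\subsection{Comparison with the mean drift}

\begin{lemma}\label{lem:leading}
Suppose that $\alpha\ge a$ on $\Omega$, where $0<a\le1$. Let $c_\eps=R_\eps h_\eps(0)$ and $e_\eps=h_\eps-c_\eps/v_\eps$. Then $c_0>0$, the numbers $c_\eps$ and $e_\eps(x)$, $x\in(0,1]$, have expansions of order $r$, and
\[
e_\eps^{[n]}\prec x^{a-\beta-n\kappa},\qquad0\le n\le r .
\]
\end{lemma}

\begin{proof}
We have $c_0>0$ because $h_0>0$. The expansions exist by Lemma \ref{lem:expansion} and the product rule. Since $c_\eps=B_\eps h_\eps(0)$, equation \eqref{eq:flux2} reads
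\[
v_\eps e_\eps=G_\eps:=\big(B_\eps h_\eps-B_\eps h_\eps(0)\big)-K_\eps h_\eps .
\]
The $C^M(\Omega)$ norm of $\omega\mapsto B_\omega f(x)-B_\omega f(0)$ is at most $Cx\|f\|_{C^{M+1}[\tau,1]}$. By \eqref{eq:BS} and \eqref{eq:product}, the bracket and its difference quotients up to order $r$ are therefore $O(x)$. Moreover
\[
K_\omega h_\eps\prec x^{2\alpha(\omega)}h_\eps\prec x^av_\omega h_\eps,
\]
and $v_\eps h_\eps\asymp1$. So $G_\eps\prec x^a$, which by \eqref{eq:vsize} is the case $n=0$.

Let $n\ge1$, assume the bound for smaller indices, and take $p>\kappa$. For $x\le|\eps|^{1/p}$, the definition of $e_\eps^{[n]}$ gives $e_\eps^{[n]}\prec x^{a-\beta-np}$. For $x\ge|\eps|^{1/p}$ we use $x^{2\alpha}\le x^{\alpha+a}$. Then \eqref{eq:product}, \eqref{eq:hn} and Lemmas \ref{lem:ops} and \ref{lem:law} give $G_\eps^{[n]}\prec x^{a-np}$. Lemma \ref{lem:law} also gives $|v^{[i]}|+|v_\eps^{[i]}|\prec x^{\beta-ip}$ in this region. Hence
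\[
v_0e_\eps^{[n]}=G_\eps^{[n]}-\sum_{i=1}^{n-1}v^{[i]}e_\eps^{[n-i]}-v_\eps^{[n]}e_\eps\prec x^{a-np}.
\]
Thus $e_\eps^{[n]}\prec x^{a-\beta-np}$ on all of $(0,1]$, for every $p>\kappa$.
\end{proof}

If $\alpha(\omega)=0$, the operator $K_\omega$ is no smaller than $v_\omega$ and this argument is not available. At first order it can be replaced by positivity.

\begin{lemma}\label{lem:first}
Suppose that $\beta<1$ and $\beta+\kappa\le1$. Then $h_\eps$ is differentiable in $L^1$ at $\eps=0$ if and only if $1/v_\eps$ is.
\end{lemma}

\begin{proof}
For $p>\kappa$ we have $(1/v)_\eps^{[1]}=-v_\eps^{[1]}/(v_0v_\eps)\prec x^{-\beta-p}$. This follows from Lemma \ref{lem:law} and \eqref{eq:vsize} when $x\ge|\eps|^{1/p}$, and from \eqref{eq:vsize} alone otherwise. So if $\beta+\kappa<1$, both families are differentiable in $L^1$, by dominated convergence and Lemma \ref{lem:expansion}.

Let $\beta+\kappa=1$, so that $0<\kappa\le\beta$. Fix $0<u<\kappa/2$ and a smooth $\chi\colon\Omega\to[0,1]$ that equals $1$ on $\{\alpha\ge\beta-u/2\}$ and is supported in $\{\alpha>\beta-u\}$. A superscript $\chi$ or $1-\chi$ denotes an integral against $\chi\PP_\eps$ or $(1-\chi)\PP_\eps$. Put $J_\eps=B_\eps h_\eps-K_\eps^\chi h_\eps$. The flux equation and the identity $v_\eps=v_\eps^\chi+v_\eps^{1-\chi}$ give
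\begin{equation}\label{eq:split}
h_\eps=\frac{J_\eps}{v_\eps^\chi}-\frac{A_\eps^{1-\chi}h_\eps}{v_\eps^\chi},\qquad
\frac1{v_\eps}=\frac1{v_\eps^\chi}-\frac{v_\eps^{1-\chi}}{v_\eps^\chi v_\eps}.
\end{equation}
As in \eqref{eq:vsize}, $1/v_\eps^\chi\prec x^{-\beta}$. By \eqref{eq:BS}, $(v^\chi)_\eps^{[1]}\prec x^{\beta-u}$, and hence $(1/v^\chi)_\eps^{[1]}\prec x^{-\beta-u}$. Also $J_0=v_0h_0$ is bounded, and by Lemma \ref{lem:ops}, \eqref{eq:BS} and \eqref{eq:hn},
\[
J_\eps^{[1]}=(Bh)_\eps^{[1]}-K_0h_\eps^{[1]}-(K^\chi)_\eps^{[1]}h_\eps\prec1+x^{\beta-\kappa}+x^{\beta-2u}\le3 .
\]
Since $\beta+u<1$, the first term of each right-hand side in \eqref{eq:split} is differentiable in $L^1$.

The two subtracted terms are non-negative and vanish at $\eps=0$. They are comparable to each other, uniformly in $\eps$ and $x$, because $A_\omega h_\eps\asymp v_\omega h_\eps\asymp v_\omega/v_\eps$. After division by $\eps$ both converge pointwise. By Vitali's theorem, along any sequence $\eps\to0$ each converges in $L^1$ exactly when it is uniformly integrable. By comparability, this holds for both or for neither.
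\end{proof}

\section{Explicit response formulae}\label{sec:formula}

The proof of Lemma \ref{lem:expansion} identifies $h^{[n]}$, whether it is integrable or not, as the unique solution of \eqref{eq:limit}. Whenever response holds in $L^1$, it is also given by a convergent series. No rate of mixing is needed for this.

\begin{corollary}\label{cor:formula}
Assume (A1)--(A3) and (B$_r$), and suppose that $\rho_\eps$ has an expansion of order $r$ in $L^1$. Then for $1\le n\le r$
\[
\rho^{[n]}=\sum_{m=0}^\infty L_0^m\Big(\sum_{i=1}^nL^{[i]}\rho^{[n-i]}\Big),
\]
where the bracket belongs to $L^1$ and the series converges in $L^1$. In particular
\[
\partial_\eps\rho_\eps|_{\eps=0}=\sum_{m=0}^\infty L_0^m\big(\partial_\eps L_\eps\rho_0|_{\eps=0}\big).
\]
\end{corollary}

\begin{proof}
By Lemma \ref{lem:expansion}, $\rho_\eps=\ell(\rho_\eps)h_\eps$ also has an expansion in $C^\infty((0,1])$, necessarily with the same coefficients. Comparing coefficients in $L_\eps\rho_\eps(x)=\rho_\eps(x)$ shows that the bracket equals $(I-L_0)\rho^{[n]}$. The partial sums are therefore $\rho^{[n]}-L_0^m\rho^{[n]}$. Since $\int\rho^{[n]}=0$, Proposition \ref{pro:density}(2) gives $L_0^m\rho^{[n]}\to0$ in $L^1$.
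\end{proof}

\section{Applications}\label{sec:app}

\subsection{Random Pomeau--Manneville maps}
\begin{example}\label{ex:PM}
Let $\Omega$ be any compact interval in $[0,\infty)$, and
\[
T_\omega(x)=\begin{cases}x(1+(2x)^\omega),&0\le x\le\frac12,\\ 2x-1,&\frac12<x\le1.\end{cases}
\]
\end{example}
All of this section concerns these maps.

\begin{lemma}\label{lem:PM}
Example \ref{ex:PM} satisfies (A1)--(A3) with $\alpha(\omega)=\omega$, and \eqref{eq:v} holds with $v_\omega(x)=(2x)^\omega$.
\end{lemma}

\begin{proof}
Condition (A3) is immediate, and (A1) holds with $\tau=1/(2+\max\Omega)$. Put $\xi=(2x)^\omega$, which is bounded. The relation $T_\omega(x(1-b))=x$ reads $\xi=b(1-b)^{-1-\omega}$. The right-hand side is a diffeomorphism from $[0,1)$ onto $[0,\infty)$ that depends smoothly on $\omega$. Hence
\[
b_\omega(x)=\Psi(\omega,\xi)=\xi+\xi^2\Psi_1(\omega,\xi),
\]
with $\Psi_1$ smooth on $\Omega\times[0,\infty)$ and $\partial_\xi\Psi>0$. In particular $b_\omega\asymp\xi$. Since $D=\omega\xi\partial_\xi$, we get $Db_\omega\asymp\omega\xi$ and $|D^jb_\omega|\le C_j\omega\xi$ for $j\ge1$. Also $Db_\omega/b_\omega=\omega+O(\omega\xi)$, and $\omega(2x)^\omega\to0$ uniformly in $\omega$ as $x\to0$. Finally $\partial_\omega\xi=\xi\log2x$, so derivatives in $\omega$ only produce powers of $\log2x$. This gives the last bound in (A2), and \eqref{eq:v}.
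\end{proof}

Here $\beta=\min\supp\PP_0$ and $v_0\le Cx^\beta$. By \eqref{eq:vsize}, $1/v_0\in L^1$ if and only if $\beta<1$. Theorem \ref{thm:main}(3) therefore gives a complete answer at first order.

\begin{corollary}\label{cor:iff}
Under (B$_1$), $\rho_\eps$ is differentiable in $L^1$ at $\eps=0$ if and only if the family of functions
\[
x\mapsto\Big(\int_\Omega(2x)^\omega\,d\PP_\eps(\omega)\Big)^{-1}
\]
is. If $0\notin\Omega$ and (B$_r$) holds, the same equivalence is true for expansions of order $r$.
\end{corollary}

\subsection{Laws whose smallest parameter varies continuously}

\begin{corollary}\label{cor:zero}
Assume (B$_r$), and that $\min\supp\PP_\eps\to\beta$ as $\eps\to0$. Then $h_\eps$ has an expansion of order $r$ in $\cH_\gamma$ for every $\gamma>\beta$. If $\beta<1$, then $\rho_\eps$ has an expansion of order $r$ in $L^1$.
\end{corollary}

\begin{proof}
For each $u>0$ and all small $\eps$ we have $\PP_\eps(\alpha\le\beta-u)=0$. So $\kappa=0$.
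\end{proof}

The corollary applies, for every $r$ and with $\beta=\alpha_0$, to the following families:
\begin{enumerate}
\item positive densities on a fixed interval $[\alpha_0,\alpha_1]\subset[0,\infty)$ that are smooth in $(\eps,\omega)$, such as those of \cite[Section 5.4]{BRS};
\item the uniform laws on $[\alpha_0,\alpha_0+\eps]$, considered in \cite[Section 5.5]{BRS};
\item translates by $\eps$ of any compactly supported law whose support has minimum $\alpha_0$, and in particular the deterministic family $\delta_{\alpha_0+\eps}$.
\end{enumerate}

\subsection{Systems that respond to every perturbation}

\begin{corollary}\label{cor:threshold}
Let $\PP_0$ have compact support in $(0,\infty)$, and let $r\ge1$. Consider all families $\PP_\eps$ through $\PP_0$ that are carried by some compact subinterval of $(0,\infty)$.
\begin{enumerate}
\item The density $\rho_\eps$ has an expansion of order $r$ in $L^1$ for every such family satisfying (B$_r$) if and only if $\beta\le\frac1{r+1}$.
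\item It has one for every such family that is defined on a two-sided neighbourhood of $0$ and satisfies (B$_n$) for all $n$ if and only if $\beta\le\frac2{r+2}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $m=1$ in case (1) and $m=2$ in case (2). If $\chi\ge0$ is smooth and vanishes on $\supp\PP_0$, then $\PP_\eps(\chi)=O(|\eps|^m)$. In case (2) this is because $\eps=0$ is an interior minimum. With $a=\min\Omega>0$ we deduce $\kappa\le(\beta-a)/m<\beta/m$. So $\beta(1+r/m)\le1$ implies $\beta+r\kappa<1$.

Conversely, for $0<a<\beta$ the family $(1-\eps^m)\PP_0+\eps^m\delta_a$ has $\kappa=(\beta-a)/m$. If $\beta(1+r/m)>1$, then $\beta+r\kappa>1$ for small $a$. Both directions now follow from Theorem \ref{thm:main}(2).
\end{proof}

\subsection{Mixtures and fractional response}

\begin{corollary}\label{cor:mixture}
Let $\beta<1$, let $\QQ$ be any probability on $\Omega$, and let $\PP_\eps=(1-\eps)\PP_0+\eps\QQ$, $0\le\eps\le\frac12$. Then $\rho_\eps$ is differentiable in $L^1$ at $\eps=0$ if and only if
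\[
\int_0^1\frac{v_\QQ}{v_0^2}\,dx<\infty .
\]
\end{corollary}

\begin{proof}
We have $\eps^{-1}\big(1/v_0-(1-\eps)/v_\eps\big)=v_\QQ/(v_0v_\eps)$. This is at most $2v_\QQ/v_0^2$ and converges pointwise to $v_\QQ/v_0^2$. So it converges in $L^1$ exactly when the limit is integrable. Apply Corollary \ref{cor:iff}.
\end{proof}

For $\PP_0=\delta_\beta$ and $\QQ=\delta_a$ the condition is $2\beta-a<1$. It fails when $a=2\beta-1$. If, for this same $a$, we let $\QQ$ have density proportional to $\omega-a$ on $[a,\beta]$, then $v_\QQ\asymp x^a/\log^2x$ near $0$ and the condition holds. In both cases $\beta+\kappa=1$. Thus the critical case of Theorem \ref{thm:main} cannot be decided from $\beta$ and $\kappa$ alone.

\begin{corollary}\label{cor:fractional}
Let $0<a<2\beta-1<1$ and $\PP_\eps=(1-\eps)\delta_\beta+\eps\delta_a$. Put $\nu=\frac{1-\beta}{\beta-a}\in(0,1)$. For every $\phi\in C(X)$,
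\[
\lim_{\eps\downarrow0}\frac1{\eps^\nu}\int\phi\,(\rho_\eps-\rho_0)\,dx=\frac{\pi\rho_0(\frac12)}{4(\beta-a)\sin\pi\nu}\Big(\int\phi\rho_0\,dx-\phi(0)\Big).
\]
\end{corollary}

\begin{proof}
Take $\Omega=[a,\beta]$; here $\kappa=\beta-a$. Interpolating between the cases $n=0$ and $n=1$ of Lemma \ref{lem:leading} gives $e_\eps-e_0\prec\eps^{\nu'}x^{a-\beta-\nu'\kappa}$ for $0\le\nu'\le1$. At $\nu'=\nu$ the exponent of $x$ is $a-1>-1$. Taking $\nu'$ slightly larger than $\nu$, we get $\|e_\eps-e_0\|_1=o(\eps^\nu)$. Also $c_\eps=\frac12h_0(\frac12)+O(\eps)$, and $1/v_\eps$ is bounded in $L^1$. Thus, up to $o(\eps^\nu)$ in $L^1$, the difference $h_0-h_\eps$ equals $\frac12h_0(\frac12)$ times
\[
\frac1{v_0}-\frac{1-\eps}{v_\eps}=\frac{\eps'(2x)^{-\beta}}{\eps'+(2x)^\kappa},\qquad\eps'=\frac\eps{1-\eps}.
\]
Substitute $(2x)^\kappa=\eps'y$ and use $\int_0^\infty y^{\nu-1}(1+y)^{-1}dy=\pi/\sin\pi\nu$. By dominated convergence,
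\[
\int\phi h_\eps\,dx=\int\phi h_0\,dx-\frac{\pi h_0(\frac12)}{4\kappa\sin\pi\nu}\,\phi(0)\,\eps^\nu+o(\eps^\nu).
\]
Dividing by the same expression for $\phi=1$ finishes the proof.
\end{proof}

\section{Appendix}\label{sec:appendix}
Here we assume only (A1)--(A3). From Section \ref{sec:flux} we use only the definitions and identities of Subsection \ref{ss:flux}, Lemma \ref{lem:ops}, and the bounds on $v_0$ in \eqref{eq:vsize}.

\subsection{An adapted metric and an invariant cone}
We drop $\omega$ from the notation; all constants are uniform in $\omega$. For $\lambda>0$ put
\[
\sigma(x)=\frac{(1+\lambda)x}{1+\lambda x},\qquad\theta_z=\frac{\sigma\,|g_z'|}{\sigma\circ g_z},\qquad f_{(j)}=\sigma^j|f^{(j)}| .
\]
Note that $x\le\sigma\le1$ and $\sigma\asymp x$. Let $d_0=|Db|+xb$. By \eqref{eq:b}, $d_0\le Cb$.

\begin{lemma}\label{lem:branch}
For $\lambda$ large there are $c>0$ and $\Lambda'<1$ such that $\theta_0\le1-cd_0$, and $\theta_z\le\Lambda'\sigma$ for $z\ne0$. Moreover, for $k\ge1$ and all $z\in Z$,
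\begin{equation}\label{eq:branch}
\big(f\circ g_z\,|g_z'|\big)_{(k)}\le|g_z'|\Big(\theta_z^k\,f_{(k)}\circ g_z+C_k\,d_z\max_{j<k}f_{(j)}\circ g_z\Big),
\end{equation}
where $d_z=\sigma^k$ for $z\ne0$.
\end{lemma}

\begin{proof}
For $z\ne0$ we have $\theta_z\le\sigma\Lambda/\sigma(\tau)$, and $\sigma(\tau)\to1$ as $\lambda\to\infty$. For $z=0$, a computation gives
\[
(1+\lambda x)(1-\theta_0)=\frac{Db}{1-b}+\lambda x(1-g').
\]
By (A2) the first term is at least $|Db|-Cxb$. By \eqref{eq:b} the second is at least $c\lambda xb$. These constants do not depend on $\lambda$, so the sum is at least $d_0$ for large $\lambda$.

By Fa\`a di Bruno's formula,
\[
(f\circ g_z\cdot g_z')^{(k)}=f^{(k)}\circ g_z\cdot(g_z')^{k+1}+\sum_{j<k}f^{(j)}\circ g_z\cdot P_{k,j}.
\]
Here $P_{k,j}$ is a linear combination of products $g_z^{(i_0)}\cdots g_z^{(i_j)}$ with positive indices adding up to $k+1$. In each product some index is at least $2$. For $z\ne0$, (A3) gives $|P_{k,j}|\le C|g_z'|$, and $\sigma\circ g_z\ge\tau$. For $z=0$ and $i\ge2$, the function $x^{i-1}g^{(i)}$ is a linear combination of $Db,\dots,D^ib$, so $|g^{(i)}|\le Cx^{1-i}d_0$. Hence $|P_{k,j}|\le Cx^{j-k}d_0$. Since $g'\ge\tau$ and $\sigma\circ g\asymp x$, we obtain \eqref{eq:branch} in this case too.
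\end{proof}

Fix such a $\lambda$. For all $z$ we have $d_z\le C(1-\theta_z)$. Choose $1=\Gamma_0\le\Gamma_1\le\cdots$ with $\Gamma_k\ge CC_k\Gamma_{k-1}$. Then $\theta_z^k\Gamma_k+C_kd_z\Gamma_{k-1}\le\Gamma_k$. By \eqref{eq:branch}, every $L_\omega$, and hence every $L_\PP$, preserves the closed convex cone
\[
\cC=\{f\in C^\infty((0,1]):\ f_{(k)}\le\Gamma_kf\text{ for all }k\ge0\}.
\]
For $f\in\cC$ we have $|D^jf|\le C_jf$. In particular
\begin{equation}\label{eq:harnack}
f(x)\le\max(x/y,y/x)^{\Gamma_1}f(y),\qquad x,y\in(0,1].
\end{equation}
It follows that subsets of $\cC$ on which $\ell$ is bounded are relatively compact in $C^\infty((0,1])$.

\subsection{Proof of Proposition \ref{pro:density}}
We fix $\PP$ and drop it from the notation.

\begin{lemma}\label{lem:exist}
There is $h\in\cC$ with $Lh=h$ and $\ell(h)=1$. It satisfies $h\asymp1/v$, uniformly in $\PP$.
\end{lemma}

\begin{proof}
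We have $L^n1\in\cC$ and $\ell(L^n1)\le1$. So for $0<\zeta<1$ the function $w_\zeta=\sum_{n\ge0}\zeta^nL^n1$ belongs to $\cC$. It satisfies $w_\zeta-\zeta Lw_\zeta=1$ and $\ell(w_\zeta)\ge\frac12$. Let $h\in\cC$ be a limit point of $w_\zeta/\ell(w_\zeta)$ as $\zeta\to1$. Then $\ell(h)=1$, and $h-Lh$ is a constant $q\ge0$. By \eqref{eq:flux},
\[
xAh-xBh=q(x-1).
\]
Since $Ah\ge0$ and $Bh$ is bounded, letting $x\to0$ gives $q=0$. Thus $Lh=h$ and $Ah=Bh$.

By \eqref{eq:harnack}, $A_\omega h\asymp b_\omega h$, and $h\asymp1$ on $[\tau,1]$. By the distortion bound in (A3), $\sum_{z\ne0}|g'_{z,\omega}|\asymp1-g_\omega(1)\asymp1$. Hence $vh\asymp Ah=Bh\asymp1$.
\end{proof}

\begin{lemma}\label{lem:positive}
If $w\ge0$ is continuous on $(0,1]$ and not identically zero, then $L^mw>0$ on $(0,1]$ for all large $m$.
\end{lemma}

\begin{proof}
The right half of an interval of length at least $y$ lies in $[y/2,1]$. There all $|g'_{z,\omega}|$ are bounded by some $\Lambda_y<1$. So every inverse branch shrinks such an interval by the factor $(1+\Lambda_y)/2$ at least. Hence the lengths of the cylinders $g_{z_1,\omega_1}\circ\dots\circ g_{z_m,\omega_m}(X)$ tend to $0$ uniformly as $m\to\infty$. For fixed $\omega_1,\dots,\omega_m$ these cylinders cover $X$ (mod $0$). For large $m$, one of them therefore lies in an interval on which $w>0$, and so $L_{\omega_m}\cdots L_{\omega_1}w>0$ on $(0,1]$.
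\end{proof}

\begin{lemma}\label{lem:unique}
Let $f$ be continuous on $(0,1]$, with $Lf=f$ and $xA|f|(x)\to0$ as $x\to0$. Then $f=\ell(f)h$.
\end{lemma}

\begin{proof}
Let $q=\max_{[\tau,1]}f/h$ and $w=qh-f$. Then $w\ge0$ on $[\tau,1]$, and $w$ has a zero there. In particular $Rw\ge0$. With $N=L-R$ we get $w\ge Nw$, so the negative part of $w$ satisfies $w^-\le Nw^-$.

Let $U$ be a primitive of $w^-$ on $(0,1]$, and write $PU=\int U\circ g_\omega\,d\PP(\omega)$. Then $Nw^-=(PU)'$, and $\psi:=xAw^-=U-PU$. Therefore
\[
0\le\psi\le xA(Nw^-)=PU-P^2U=P\psi .
\]
The function $\psi$ is continuous. It tends to $0$ at $0$, because $w^-\le|q|h+|f|$ and $Ah$ is bounded. If $\psi\not\equiv0$, let $x>0$ be the smallest point at which $\psi$ is maximal. Since $g_\omega(x)<x$ for all $\omega$, we get $P\psi(x)<\psi(x)$, a contradiction. So $\psi\equiv0$, and $w\ge0$ on $(0,1]$. As $Lw=w$ and $w$ has a zero, Lemma \ref{lem:positive} gives $w\equiv0$.
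\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:density}]
If $f\ge0$ is a continuous fixed point, then $A|f|=Bf$ is bounded. So (1) follows from Lemmas \ref{lem:exist} and \ref{lem:unique}.

For (2), note that any polynomial belongs to $\cC$ after adding a large constant. Hence the bounded elements of $\cC$ span a dense subspace of $L^1$. Let $f$ be such an element.

Suppose that $h\in L^1$. Since $h\ge c$, we have $L^nf\le Ch$ for all $n$, and $L^nf\in\cC$. Thus $L^nf-\rho\int f$ has a limit point $w$ in $L^1$, which is continuous on $(0,1]$ and has zero integral. The norms $\|L^nf-\rho\int f\|_1$ decrease to $\|w\|_1$, so $\|L^mw\|_1=\|w\|_1$ for all $m$. If $w\not\equiv0$, then $L^mw^+$ and $L^mw^-$ are both everywhere positive for large $m$, by Lemma \ref{lem:positive}. This forces $\|L^mw\|_1<\|w\|_1$. So $w\equiv0$ and $L^nf\to\rho\int f$. By density the same holds for all $f\in L^1$, which also gives uniqueness of $\rho$.

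Suppose that $h\notin L^1$. The averages $\frac1n\sum_{i<n}L^if$ are relatively compact in $C^\infty((0,1])$. Their limit points are non-negative integrable fixed points, and so vanish by (1). By density, the averages tend to $0$ in $L^1[y,1]$ for every $y>0$ and every $f\in L^1$. Hence $L$ has no non-zero fixed point in $L^1$.
\end{proof}

\subsection{Proof of Proposition \ref{pro:apriori}}
Put $Y_j=\sup\sigma^sf_{(j)}$, so that $\|f\|_{k,s}\asymp\max_{j\le k}Y_j$. For $j\le k$ these suprema are attained in $(0,1]$, because $\|f\|_{k,s'}<\infty$. Let $\Phi=\|E_0f\|_{k+1,t}$, which we may assume to be finite. Since $s-t>\beta$, \eqref{eq:flux} and \eqref{eq:vsize} give
\begin{equation}\label{eq:source}
\sigma^s(f-L_0f)_{(j)}\le Cx^{s-t}\Phi\le Cv_0\Phi,\qquad j\le k .
\end{equation}

\medskip
\noindent{\bf Step 1: the highest derivative.}
Let $\omega\in\supp\PP_0$ and $k\ge\max\alpha+1$. Then $\sigma^k\le Cb_\omega$ with $C$ independent of $k$. Multiplying \eqref{eq:branch} by $\sigma^s$ and summing over $z$, we obtain
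\[
\sigma^s(L_\omega f)_{(k)}\le\Big(\theta_0^{k+s}(g_\omega')^{1-s}+C(\Lambda')^kb_\omega\Big)Y_k+C_kb_\omega\max_{j<k}Y_j,
\]
again with $C$ independent of $k$. We claim that for large $k$
\begin{equation}\label{eq:gain}
\theta_0^{k+s}(g_\omega')^{1-s}\le1-cb_\omega,
\end{equation}
with $c$ independent of $k$. If $\beta=0$ then $s<1$, and \eqref{eq:gain} holds for every $k\ge0$ because $\theta_0\le1$ and $(g_\omega')^{1-s}\le1-(1-s)(1-g_\omega')$. If $\beta>0$ then $\alpha(\omega)\ge\beta$ and (A2) give $d_0\ge cb_\omega$, so $\theta_0\le e^{-cb_\omega}$. Also $(g_\omega')^{1-s}\le e^{Csb_\omega}$ by (A1) and \eqref{eq:b}. For large $k$ the left-hand side of \eqref{eq:gain} is thus at most $e^{-b_\omega}\le1-b_\omega/2$.

Take $k$ so large that also $C(\Lambda')^k\le c/2$. Integrating over $\PP_0$ and using \eqref{eq:source}, we get
\[
\sigma^sf_{(k)}\le(1-cv_0)Y_k+Cv_0\big(\max_{j<k}Y_j+\Phi\big).
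\]
At a point where the left-hand side equals $Y_k$ we can cancel $v_0$, and find $Y_k\le C(\max_{j<k}Y_j+\Phi)$. The usual interpolation inequality for intermediate derivatives, applied after rescaling on each interval $[x/2,x]$, gives $\max_{j<k}Y_j\le\delta Y_k+C_\delta Y_0$ for every $\delta>0$. Hence
\begin{equation}\label{eq:step1}
\|f\|_{k,s}\le C(Y_0+\Phi).
\end{equation}

\medskip
\noindent{\bf Step 2: removing a neighbourhood of the origin.}
We show that there is $x_1\in(0,\tau]$, independent of $f$, such that
\begin{equation}\label{eq:step2}
\|f\|_{k,s}\le C\big(\sup_{[x_1,1]}|f|+\Phi\big).
\end{equation}
Note that $x^s\le Cv_0$. If $\beta=0$, then \eqref{eq:gain} with $k=0$ and \eqref{eq:source} give
\[
\sigma^s|f|\le(1-cv_0)Y_0+Cv_0\big(\sup_{[\tau,1]}|f|+\Phi\big).
\]
Evaluating at a maximum and using \eqref{eq:step1}, we get \eqref{eq:step2} with $x_1=\tau$.

If $\beta>0$ we use the identity
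\begin{equation}\label{eq:solve}
f=\frac{E_0f+B_0f-K_0f}{v_0}.
\end{equation}
By Lemma \ref{lem:ops} and \eqref{eq:vsize},
\begin{equation}\label{eq:Ksmall}
|D^j(K_0f/v_0)|\le C_jx^{\beta/2}[f]_{j+1},\qquad j\ge0.
\end{equation}
Hence $x^s|f|\le C(\Phi+\sup_{[\tau,1]}|f|)+Cx^{\beta/2}\|f\|_{1,s}$. Using this for $x\le x_1$, we get
\[
Y_0\le C\big(\Phi+\sup_{[x_1,1]}|f|\big)+Cx_1^{\beta/2}\|f\|_{1,s},
\]
with $C$ independent of $x_1\le\tau$. For small $x_1$ the last term is absorbed in \eqref{eq:step1}, which proves \eqref{eq:step2}.

\medskip
\noindent{\bf Step 3: compactness.}
If $\beta>0$ we also require $k\ge2s/\beta+3$. Suppose that the proposition fails. Then there are functions $f_n$ as in its statement with $\|f_n\|_{k,s}=1$ and $\|E_0f_n\|_{k+1,t}+|\ell(f_n)|\to0$. A subsequence converges in $C^{k-1}$ on compact subsets of $(0,1]$. The limit $f$ satisfies
\[
\|f\|_{k-1,s}\le1,\qquad E_0f=0,\qquad\ell(f)=0,
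\]
and $f\not\equiv0$ by \eqref{eq:step2}.

If $\beta=0$, then $xA_0|f|=O(x^{1-s})\to0$. If $\beta>0$, then \eqref{eq:solve}, \eqref{eq:Ksmall} and \eqref{eq:vsize} show that, for $j\le k-2$,
\[
\|f\|_{j+1,q}<\infty\quad\Longrightarrow\quad\|f\|_{j,q'}<\infty,\qquad q'=\max\big(q-\tfrac\beta2,\ \beta+\tfrac12\big).
\]
After at most $2s/\beta+1$ steps we reach $f=O(x^{-\beta-1/2})$. Then $xA_0|f|\prec x^{1/2}$, which again tends to $0$. In both cases Lemma \ref{lem:unique} gives $f=\ell(f)h_0=0$, a contradiction. \qed

\end{document}
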